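\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sign}{\operatorname{sign}}

\title{A short proof of the exponential bound on the independence number of the Birkhoff polytope graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two permutations of $n$ points are adjacent in the Birkhoff polytope graph when their quotient is a single cycle. Kane, Lovett and Rao [FOCS 2017] proved that an independent set in this graph has at most $n!/2^{(n-4)/2}$ elements. They deduced that maximally recoverable codes on an $n\times n$ grid need an alphabet of exponential size.

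We give a short proof, with the better bound $n!/3^{(n-1)/2}$. It is a direct induction on $n$ and uses only traces, determinants and exterior powers. It needs no structure vs.\ randomness dichotomy, no theory of irreducible characters and no numerical estimates.

In an appendix, which the short proof does not use, we extend the method to obtain the bound $n!/(2-o(1))^n$ conjectured by Coregliano and Jeronimo.
\end{abstract}

\section{Introduction}
The vertices of the Birkhoff polytope are the $n\times n$ permutation matrices, and its edges define a graph on the symmetric group. Kane, Lovett and Rao~\cite{KLR} showed that independent sets in this graph have exponentially small density. The purpose of this paper is to give a simpler proof of their theorem. We first recall the problem from coding theory that led to it.

\subsection{Codes on a grid}
Suppose that data is stored in an $n\times n$ array, protected by one parity check for each row, one for each column, and one global check. Such a code is \emph{maximally recoverable} if it corrects every erasure pattern that some code with this layout corrects. Gopalan, Hu, Kopparty, Saraf, Wang and Yekhanin~\cite{GHKSWY} showed that finding such a code over $\F_{2^d}$ amounts to finding an edge labeling of the following kind. We write $[n]=\{1,\ldots,n\}$ and identify the edges of $K_{n,n}$ with $[n]\times[n]$.

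\begin{definition}
Let $H$ be an Abelian group. A map $\gamma:[n]\times[n]\to H$ is \emph{simple cycle free} if the alternating sum of the labels around each simple cycle of $K_{n,n}$ is nonzero.
\end{definition}

For $H=\F_2^d$, the lower bound $d=\Omega(\log^2 n)$ was proved in~\cite{GHKSWY}. Kane, Lovett and Rao raised it to $d\ge n/2-2$, and constructed a labeling with $d=3n$ when $n$ is a power of two. Their lower bound holds for all Abelian groups, in the form $|H|\ge 2^{n/2-2}$. It is contained in the following statement.

\begin{theorem}[Lower bound]\label{thm:labels}
If $\gamma:[n]\times[n]\to H$ is simple cycle free, then $|H|\ge 3^{(n-1)/2}$.
\end{theorem}

\subsection{The Birkhoff polytope graph}
Call $\tau\in S_n$ a \emph{cycle} if it has exactly one orbit of size greater than one. The Birkhoff polytope graph $\B_n$ has vertex set $S_n$, with $\pi$ and $\sigma$ adjacent when $\pi\sigma^{-1}$ is a cycle. The link to labelings is the following observation from~\cite{KLR}.

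\begin{claim}\label{claim:reduce}
A simple cycle free labeling with values in $H$ yields a partition of $\B_n$ into at most $|H|$ independent sets.
\end{claim}

\begin{proof}
Give $\pi$ the color $\sum_i\gamma(i,\pi(i))$. If $\pi\sigma^{-1}$ is a cycle, then the edges that lie in exactly one of the matchings $\{(i,\pi(i))\}$ and $\{(i,\sigma(i))\}$ form a simple cycle, which alternates between the two. The colors of $\pi$ and $\sigma$ differ by its alternating sum, so they are distinct.
\end{proof}

Theorem~\ref{thm:labels} therefore follows from our main theorem.

\begin{theorem}\label{thm:main}
For every $n\ge1$, every independent set $A$ in $\B_n$ satisfies
$$
|A|\le \frac{n!}{3^{(n-1)/2}}.
$$
In particular $|A|\le n!/2^{(n-4)/2}$, which is \cite[Theorem 1.8]{KLR}.
\end{theorem}

In the other direction, $\B_n$ has independent sets of size at least $n!/4^n$ when $n$ is a power of two~\cite{KLR}. The best previous upper bound that we know is $O(n!/1.97^n)$, due to Coregliano and Jeronimo~\cite{CJ}; see also the survey~\cite{BG}. Their proof extends the one in~\cite{KLR} and ends with a linear program solved by computer. They conjectured that the base can be taken arbitrarily close to $2$. With some more work, our method confirms this.

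\begin{theorem}\label{thm:two}
For every $1<c<2$ there is a constant $K$ such that, for all $n$, every independent set in $\B_n$ has size at most $K\cdot n!/c^n$.
\end{theorem}

The proof in~\cite{KLR} has two cases. If $A$ acts unevenly on $m$-tuples for some $m$, it passes to a denser subset of a smaller group. Otherwise it counts the pairs in $A$ whose quotient is an $n$-cycle. The Murnaghan--Nakayama rule writes this count as an alternating sum over hook characters, Young's rule bounds each term, and a numerical estimate shows that the resulting series is positive. This step requires $n$ to be odd and all elements of $A$ to have the same sign.

We keep three ideas from that proof: summing hook characters over pairs from $A$, the nonnegativity of these sums, and restricting to permutations with a prescribed value. The difference is that we never estimate the terms of the alternating sum. Instead we take the total of its even terms as the quantity on which to induct. This removes the dichotomy, Young's rule, the numerical series, and the reductions to odd $n$ and to a single sign.

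The algebraic facts that we use are classical. The hook representations are the exterior powers of the standard representation~\cite[Exercise 4.6]{FH}, and Lemma~\ref{lemma:restrict} below is a consequence of the branching rule~\cite[Section 2.8]{Sagan}. We prove what we need directly, so Section~\ref{sec:main} relies on neither result. Bounding independent sets by positive definite functions goes back to Delsarte~\cite{Delsarte} and Lov\'asz~\cite{Lovasz}. Sums of hook characters also appear in Lindzey's work on eventown families of permutations~\cite{Lindzey}.

\paragraph{Organization.}
Section~\ref{sec:main} contains the complete proof of Theorem~\ref{thm:main}. Appendix~\ref{sec:two} proves Theorem~\ref{thm:two}.

\section{Bounding the independence number}\label{sec:main}

Let $S_n$ act on $\R^n$ by $\tau e_j=e_{\tau(j)}$, and let $W$ be the subspace of vectors whose coordinates sum to zero. For $0\le b\le n-1$, let $\chi_b(\tau)$ be the trace of $\tau$ on the exterior power $\Lambda^bW$. Equivalently,
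\begin{equation}\label{eq:det}
\sum_{b=0}^{n-1}\chi_b(\tau)\,t^b=\det(I+t\tau|_W).
\end{equation}
In particular $\chi_0=1$ and $\chi_{n-1}=\pm1$. For $A\subseteq S_n$ and $f:S_n\to\R$, define
$$
f[A]=\sum_{\pi,\sigma\in A}f(\pi\sigma^{-1}),
\qquad
E(A)=\sum_{b\text{ even}}\chi_b[A].
$$
For a subset of $S_{n-1}$, the same symbols refer to the functions $\chi_0,\ldots,\chi_{n-2}$ of $S_{n-1}$.

\paragraph{Overall strategy.}
The numbers $\chi_b[A]$ are nonnegative, so $E(A)\ge\chi_0[A]=|A|^2$. We bound $E(A)$ from above by induction on $n$. When we pass to $S_{n-1}$, the terms of index $b$ there dominate two terms for $S_n$, those of index $b$ and $b+1$. For an independent set, the odd terms have the same total as the even terms. Each step therefore gains a factor of $2$, except for one unpaired term when $n$ is odd.

\paragraph{Positivity and balance.}
The first claim is the argument of \cite[Claim 3.2]{KLR}.

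\begin{claim}\label{claim:positive}
Let $\rho$ be a real representation of $S_n$, with character $\chi=\Tr\rho$. Then $\chi[A]\ge0$ for every $A\subseteq S_n$.
\end{claim}

\begin{proof}
Averaging an inner product over the group, we may assume that the matrices $\rho(\pi)$ are orthogonal. With $N=\sum_{\pi\in A}\rho(\pi)$ we get $\chi[A]=\Tr(NN^T)\ge0$.
\end{proof}

\begin{claim}\label{claim:balance}
If $n\ge2$ and $A$ is independent in $\B_n$, then $\sum_{b=0}^{n-1}\chi_b[A]=2E(A)$.
\end{claim}

\begin{proof}
For $\pi,\sigma\in A$, the permutation $\tau=\pi\sigma^{-1}$ is not an $n$-cycle, so it has at least two orbits. Its fixed space in $\R^n$ has dimension at least two, and so contains a nonzero vector of the hyperplane $W$. Setting $t=-1$ in~\eqref{eq:det} gives $\sum_b(-1)^b\chi_b(\tau)=0$. Now sum over $\pi$ and $\sigma$.
\end{proof}

\paragraph{Removing one point.}
View $S_{n-1}$ as the stabilizer of $n$, and let $s_j$ be the permutation that swaps $j$ and $n$ (so $s_n$ is the identity). For $i,j\in[n]$ put
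$$
A_{i,j}=\{s_j\pi s_i:\ \pi\in A,\ \pi(i)=j\}\subseteq S_{n-1}.
$$
Then $\sum_{i,j}|A_{i,j}|=n|A|$. The quotient of $s_j\pi s_i$ and $s_j\sigma s_i$ is $s_j\pi\sigma^{-1}s_j$, a conjugate of $\pi\sigma^{-1}$. So if $A$ is independent in $\B_n$, then each $A_{i,j}$ is independent in $\B_{n-1}$.

\begin{lemma}\label{lemma:restrict}
For every $A\subseteq S_n$ and $0\le b\le n-2$,
$$
\chi_b[A]+\chi_{b+1}[A]\le\sum_{i,j}\chi_b[A_{i,j}].
$$
\end{lemma}

\begin{proof}
Let $W_j=\{x\in W:x_j=0\}$. Since $\tau W_j=W_{\tau(j)}$, the group $S_n$ acts on the external direct sum $M=\bigoplus_{j=1}^n\Lambda^bW_j$. Let $\psi$ be the character of $M$. The $j$-th summand contributes to $\psi(\pi\sigma^{-1})$ only if $\pi\sigma^{-1}$ fixes $j$, that is, if $\pi(i)=\sigma(i)=j$ for some (unique) $i$. Its contribution is then the trace of $s_j\pi\sigma^{-1}s_j$ on $\Lambda^bW_n$, and $W_n$ is the space $W$ of $S_{n-1}$. Hence
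$$
\psi[A]=\sum_{i,j}\chi_b[A_{i,j}].
$$
The character of $\Lambda^{b+1}\R^n$ is $\chi_b+\chi_{b+1}$, because $\det(I+t\tau)=(1+t)\det(I+t\tau|_W)$. The linear map
$$
\Phi:M\to\Lambda^{b+1}\R^n,\qquad (w_1,\ldots,w_n)\mapsto\sum_j e_j\wedge w_j
$$
commutes with $S_n$. We show that it is onto. Then $\psi-\chi_b-\chi_{b+1}$ is the character of $\ker\Phi$, and the lemma follows from Claim~\ref{claim:positive}.

As $b+2\le n$, it suffices to show that the image contains $\Lambda^{b+1}\R^U$ for each set $U\subseteq[n]$ of size $b+2$. Let $u=\sum_{k\in U}e_k$, and let $f_k=u-(b+1)e_k$ for $k\in U$. These vectors sum to $u$, so they span every $e_k$ with $k\in U$ and form a basis of $\R^U$. Thus the products
$$
\omega_j=\bigwedge_{k\in U\setminus\{j\}}f_k\qquad(j\in U)
$$
form a basis of $\Lambda^{b+1}\R^U$. The factors of $\omega_j$ sum to $u-f_j=(b+1)e_j$. Each of them has $j$-th coordinate $1$ and coordinate sum $1$, so it lies in $e_j+W_j$. Replace the first factor by the sum of all the factors, and then subtract $e_j$ from each of the others. Neither step changes the product, so $\omega_j\in e_j\wedge\Lambda^bW_j$, as required.
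\end{proof}

\paragraph{The induction.}
Let $q_1=1$. For $n\ge 2$, let $q_n=2q_{n-1}$ if $n$ is even and $q_n=\frac32q_{n-1}$ if $n$ is odd. Note that $q_n\ge3^{(n-1)/2}$.

\begin{proposition}\label{prop:main}
Every independent set $A$ in $\B_n$ satisfies $E(A)\le n!\,|A|/q_n$.
\end{proposition}

\begin{proof}
For $n=1$ we have $E(A)=|A|^2=|A|$. For $n\ge2$, sum Lemma~\ref{lemma:restrict} over the even $b$ and apply the induction hypothesis to each $A_{i,j}$:
$$
\sum_{\substack{0\le b\le n-2\\ b\text{ even}}}\big(\chi_b[A]+\chi_{b+1}[A]\big)
\le\sum_{i,j}E(A_{i,j})
\le\frac{(n-1)!}{q_{n-1}}\sum_{i,j}|A_{i,j}|
=\frac{n!\,|A|}{q_{n-1}}.
$$
By Claim~\ref{claim:balance}, the left side equals $2E(A)$ if $n$ is even, and $2E(A)-\chi_{n-1}[A]$ if $n$ is odd. In the odd case, $\chi_0[A]$ and $\chi_{n-1}[A]$ are two different terms of $E(A)$, all of whose terms are nonnegative, and $\chi_{n-1}[A]\le|A|^2=\chi_0[A]$. So $\chi_{n-1}[A]\le E(A)/2$, and the left side is at least $\frac32E(A)$.
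\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{claim:positive} and Proposition~\ref{prop:main},
$$
|A|^2=\chi_0[A]\le E(A)\le\frac{n!\,|A|}{q_n}.
$$
Hence $|A|\le n!/q_n\le n!/3^{(n-1)/2}$.
\end{proof}

\paragraph{Remark.}
The bound $n!/q_n$ is attained for $n=4$ by the Klein four-group, which is a maximum independent set of $\B_4$~\cite{HLSS}.

\appendix

\section{A bound with base close to two}\label{sec:two}

This appendix proves Theorem~\ref{thm:two}. Unlike Section~\ref{sec:main}, it uses the irreducible characters $\chi^\lambda$ of $S_m$, indexed by partitions $\lambda$ of $m$, all of which come from real representations. We quote three standard facts~\cite{FH,Sagan}.
\begin{enumerate}
\item[(i)] (Branching rule.) Inducing $\chi^\mu$ from $S_m$ to $S_{m+1}$ gives the sum of $\chi^\lambda$ over the shapes $\lambda=\mu+\square$ obtained by adding one box to $\mu$.
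\item[(ii)] The transposed shape $\lambda'$ satisfies $\chi^{\lambda'}=\sign\cdot\chi^\lambda$.
\item[(iii)] The function $\chi_b$ of $S_m$ is $\chi^{(m-b,1^b)}$.
\end{enumerate}

Fix $1<c<2$, and let $A$ be a nonempty independent set in $\B_n$. At the cost of a factor $2$, assume that all its elements have the same sign. For a partition $\lambda$ of $m\in[n]$, let
$$
L(\lambda)=\big(\Ind_{S_m}^{S_n}\chi^\lambda\big)[A]\ge0,
$$
and write $h_m=L((m))$. Then $h_n=|A|^2$ and $h_1=n!\,|A|$. Facts (i)--(iii) give
\begin{align}
L(\mu)&=\sum_{\lambda=\mu+\square}L(\lambda) &&(1\le|\mu|<n),\label{eq:branch}\\
L(\lambda')&=L(\lambda),\label{eq:transpose}\\
\sum_{b=0}^{m-1}(-1)^bL(m-b,1^b)&=0 &&(2\le m\le n).\label{eq:zero}
\end{align}
For~\eqref{eq:transpose}, note that every quotient $\pi\sigma^{-1}$ from $A$ is even. For~\eqref{eq:zero}, the proof of Claim~\ref{claim:balance} shows that $\sum_b(-1)^b\chi_b$ is supported on the $m$-cycles of $S_m$, so the induced function is supported on $m$-cycles as well.

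Choose $m\in[n]$ to maximize $c^mh_m$. This plays the role of the pseudorandomness condition in~\cite{KLR,CJ}: it gives $h_m>0$ and $h_{m-k}\le c^kh_m$ for $0\le k<m$. By~\eqref{eq:branch} we have $h_m\le h_1$, so
$$
c^n|A|^2\le c^mh_m\le c^m n!\,|A|.
$$
It thus suffices to bound $m$ in terms of $c$ alone. Suppose instead that $m\to\infty$ along some sequence of sets $A$. We may assume that the parity of $m$ is constant.

\paragraph{Passing to a limit.}
Fix $r\ge0$ and a partition $\mu$, possibly empty. For large $m$, equation~\eqref{eq:branch} gives $L(m-r-|\mu|,\mu)\le h_{m-r-|\mu|}\le c^{r+|\mu|}h_m$. So along a subsequence all the limits
$$
y_r(\mu)=\lim L(m-r-|\mu|,\mu)/h_m
$$
exist, with $y_0(\emptyset)=1$ and $y_r(\emptyset)\le c^r$. Define $(Dy)(\mu)=\sum_{\nu=\mu+\square}y(\nu)$. A new box goes either into the first row or below it, so~\eqref{eq:branch} becomes $y_{r+1}=y_r+Dy_r$. Hence
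$$
y_r(1^b)=\sum_i\binom ri u_{i,b},\qquad\text{where }u_{i,b}=(D^iy_0)(1^b)\ge0.
$$
Since $1^{b+1}$ is obtained from $1^b$ by adding a box, $u_{i+1,b}\ge u_{i,b+1}$. Also $\binom{2k}{k}u_{k,0}\le y_{2k}(\emptyset)\le c^{2k}$. Therefore $u_{i,b}\le u_{i+b,0}\le\varepsilon_{i+b}$, where
$$
\varepsilon_k=c^{2k}\Big/\binom{2k}{k}\le(2k+1)(c/2)^{2k},
$$
and so $\sum_{i,b}u_{i,b}<\infty$. Put $a_i=\sum_b(-1)^bu_{i,b}$ and $Z_b=\sum_iu_{i,b}$. Then $Z_b-Z_{b+1}\ge u_{0,b}\ge0$, which gives
\begin{equation}\label{eq:pos}
\sum_ia_i=\sum_{b\text{ even}}(Z_b-Z_{b+1})\ge u_{0,0}=1.
\end{equation}

\begin{claim}\label{claim:vanish}
Let $\Psi_r=\sum_i\binom ri a_i$. Then $\Psi_r=0$ whenever $m-r$ is odd.
\end{claim}

\begin{proof}
Fix such an $r$ and write $m-r=2\ell+1$. For large $m$, equations~\eqref{eq:transpose} and~\eqref{eq:zero} give
$$
\sum_{b<\ell}(-1)^bL(m-r-b,1^b)+\tfrac12(-1)^\ell L(m-r-\ell,1^\ell)=0.
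$$
For $b\le\ell$, the hook $(m-r-b,1^b)$ can be built from the row $(m-r-2b)$, one box at a time, in $\binom{2b}{b}$ ways. By~\eqref{eq:branch},
$$
L(m-r-b,1^b)\le h_{m-r-2b}\Big/\binom{2b}{b}\le c^r\varepsilon_bh_m.
$$
Dividing by $h_m$ and using dominated convergence, we get $\Psi_r=\sum_b(-1)^by_r(1^b)=0$.
\end{proof}

\paragraph{The contradiction.}
On the half-plane $\operatorname{Re}s<1/2$ we have $|s|<|1-s|$ and $|1-s|>1/2$. As $\sum_i|a_i|<\infty$, the function
$$
F(s)=\frac1{1-s}\sum_ia_i\Big(\frac s{1-s}\Big)^i
$$
is holomorphic and bounded there, and tends to $0$ as $s\to-\infty$. Its Taylor series at $0$ is $\sum_r\Psi_rs^r$. By Claim~\ref{claim:vanish}, $F$ is either even or odd near $0$, so the formula $F(s)=\pm F(-s)$ extends it to a bounded entire function. Liouville's theorem now gives $F=0$. Thus every $\Psi_r$ vanishes, and by induction on $i$ so does every $a_i$. This contradicts~\eqref{eq:pos} and proves Theorem~\ref{thm:two}. \qed

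\end{document}
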